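\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title[Midpoints of two finite sets]{Midpoints of two finite sets:\\
the exact maximum, and sets of unequal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lev and Pinchasi proved that for finite sets $A,B$ of real numbers with
$|A|+|B|=N$, at most $0.15N^2+0.5N$ triples
$(a,b,c)\in A\times B\times(A\cup B)$ satisfy $a+b=2c$. We show that the
maximum is exactly the integer nearest to $0.15N^2$, and that this remains true
for sparse subsets of groups of prime order. We also find the exact maximum
number of solutions of $a-b=2c$ in an antisymmetric set. When $|A|$ and $|B|$
are prescribed separately, we improve the main term. The new bound is
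asymptotically sharp for $1/2\le|B|/|A|\le2$, and changes its form at the ratio
$19/11$. Finally, we find the asymptotic proportion of pairs $(a,b)$ which must
be lost when $|A|$ and $|B|/|A|$ are large.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

A set of $n$ real numbers contains at most $\lceil n^2/2\rceil$ solutions of
$a+b=2c$, with equality for arithmetic progressions; see \cite{GS}. While
studying distances in convex polygons, Nivasch, Pach, Pinchasi, and Zerbib
\cite{NPPZ} asked what happens if $a$ has to come from the lower half of the
set, and $b$ from the upper half. More generally, for finite sets $A,B,C$ let
\[
 T(A,B,C):=|\{(a,b,c)\in A\times B\times C\colon a+b=2c\}|,
\]
and write $T(A,B):=T(A,B,A\cup B)$. Lev and Pinchasi \cite[Theorem 1]{LP}
proved that any real sets with $|A|+|B|=N$ satisfy
\begin{equation}\label{e:LP}
 T(A,B)\le 0.15N^2+0.5N,
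\end{equation}
and gave examples with $T(A,B)=0.15N^2-0.5N$. Subsequent work
\cite{A,K,RSXZZ} has dealt with the leading coefficient for other equations in
a single set; we know of no improvement of \eqref{e:LP}. Our first result
closes the gap.

\begin{theorem}\label{t:exact}
For every $N\ge2$, the largest value of $T(A,B)$ over all sets $A,B$ of real
numbers with $|A|+|B|=N$ is $\lfloor\frac3{20}N^2+\frac12\rfloor$.
\end{theorem}

The lower bound comes from a variant of the construction in \cite{LP}.

\begin{example}\label{x:exact}
Choose $j\in\{-2,\dots,2\}$ so that $k:=(N+2j)/5$ is an integer, and put
$l:=(2N-j)/5$. Then $N=2l+k$, $j=2k-l$, and $0\le k\le l$. Let
$X:=\{2,4,\dots,2l\}$, and let $Y$ be either $X$ or $X+2$, so that the center
$c_0$ of $\frac12(X+Y)$ has the parity of $k$. Form $A\supseteq X$ and
$B\supseteq Y$ by sharing the $k$ odd integers of $(c_0-k,c_0+k)$ between them
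as evenly as possible.

An integer $c$ with $|c-c_0|\le l$ is the midpoint of $l-|c-c_0|$ pairs from
$X\times Y$. All even midpoints of such pairs lie in $A\cup B$, and so do all
midpoints of pairs of odd elements. Summing up,
\[
 T(A,B)=\tfrac12l^2+lk-\tfrac14k^2+\xi=\tfrac3{20}N^2-\tfrac1{10}j^2+\xi,
\]
where $\xi=-\frac14$ if $k$ and $l$ are both odd, and
$\xi\in\{0,\frac14,\frac12\}$ otherwise. In the former case $|j|=1$. Hence
$T(A,B)\ge\frac3{20}N^2-\frac25$, which gives the lower bound of
Theorem~\ref{t:exact}.
\end{example}

A set $A$ is \emph{antisymmetric} if $A\cap(-A)=\varnothing$. It is deduced in
\cite{LP} from \eqref{e:LP} that an antisymmetric set of size $n$ has at most
$0.3n^2+0.5n$ solutions of $a-b=2c$. Here the true answer has a linear term.

\begin{theorem}\label{t:anti}
The largest number of triples $(a,b,c)\in A^3$ with $a-b=2c$, over all
antisymmetric sets $A$ of $n\ge1$ real numbers, is
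$\lceil\frac3{10}n(n-1)\rceil$.
\end{theorem}

\begin{example}\label{x:anti}
Let $k$ be the integer nearest to $(n-3)/5$, put $l:=n-k$, and take
$A:=\{1,3,\dots,2l-1\}\cup\{2,4,\dots,2k\}$. The number of solutions is
\[
 \Big\lfloor\frac{l^2}4\Big\rfloor+kl-k(k+1)+\binom k2
 \ge\frac3{10}n(n-1)+\frac15-\frac54\Big(k-\frac{n-3}5\Big)^2,
\]
which is at least $\frac3{10}n(n-1)$.
\end{example}

Neither \eqref{e:LP} nor Theorem~\ref{t:exact} takes into account how $N$ is
divided between the two sets. Let $F(m,n)$ be the largest value of $T(A,B)$
over real sets with $|A|=m$ and $|B|=n$. We write $x_+:=\max\{x,0\}$ and
$x_+^2:=(x_+)^2$.

\begin{theorem}\label{t:two}
For all $1\le m\le n$ we have
\[
 F(m,n)\le\frac{m^2+22mn+n^2}{40}+\frac{(11n-19m)_+^2}{1560}+\frac{m+n}2 .
\]
If $n\le2m$, then the two sides differ by $O(n)$.
\end{theorem}

The quadratic part of this bound is at most
$\frac3{20}(m+n)^2-\frac{37}{780}(n-m)^2$, so it improves the main term of
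\eqref{e:LP} for every ratio $n/m\ne1$. The second summand reflects a change in
the extremal configuration: past the ratio $19/11$, our construction uses even
elements which are unevenly distributed modulo~$4$.

For very unequal sizes, $F(m,n)$ approaches the trivial bound $mn$, but only
logarithmically fast.

\begin{theorem}\label{t:large}
Let $L:=\log_2(n/m)$. As $L\to\infty$, uniformly in $m\ge2$,
\[
 (1-o(1))\,\frac{(m-1)n}{L}\le mn-F(m,n)\le(1+o(1))\,\frac{mn}{L}.
\]
\end{theorem}

Lev and Pinchasi also raised the problem of extending \eqref{e:LP} to cyclic
groups. In $\Z/p\Z$ a density restriction is necessary, since $T(A,B)=|A||B|$
whenever $p$ is odd and $A\cup B$ is the whole group.

\begin{theorem}\label{t:prime}
There is an absolute constant $\eps_0>0$ such that if $p$ is a prime and
$2\le N\le\eps_0p$, then the largest value of $T(A,B)$ over
$A,B\subseteq\Z/p\Z$ with $|A|+|B|=N$ is $\lfloor\frac3{20}N^2+\frac12\rfloor$.
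\end{theorem}

We do not determine the asymptotics of $F(m,n)$ for a fixed ratio $n/m>2$. For
$2\le n/m\le7/2$, the construction of Section~\ref{s:two} gives
\begin{equation}\label{e:third}
 F(m,n)\ge\frac{n^2+32mn-4m^2}{52}-O(n).
\end{equation}
The main term here is smaller than that of Theorem~\ref{t:two} by
$\frac1{12}(n-2m)^2$. We expect \eqref{e:third} to be sharp, but have not
proved this.

The splitting into classes modulo $4$, and the use of the induction hypothesis
as an alternative to the trivial bound, are taken from \cite{LP}. We replace
the case analysis of \cite{LP} with an identity, which makes the proof of
Theorem~\ref{t:exact} short. For Theorem~\ref{t:two} we descend one level
further and treat the numbers of odd elements as real variables. Related
comparisons of consecutive moduli appear in Korsky's work \cite{K}.
Theorem~\ref{t:prime} follows the method of Green and Sisask \cite{GS}.

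Section~\ref{s:prep} contains the identity. Theorems~\ref{t:exact} and
\ref{t:anti} are proved in Section~\ref{s:exact}, and the remaining theorems in
Sections \ref{s:two}--\ref{s:prime}.

\section{The proofs: preparations}\label{s:prep}

In proving upper bounds for real sets we may assume that $A,B\subseteq\Z$.
Indeed, some $\mathbb Q$-linear functional is injective and integer-valued on
$A\cup B$. Applying it preserves all solutions and commutes with negation.

For $a,b,z\ge0$ put
\begin{multline}\label{e:G}
 G(a,b,z):=\tfrac12z(a+b)-\tfrac14z^2-\tfrac14(a-b)^2\\
 +\tfrac14(|a-b|-z)_+^2+\tfrac14(z-a-b)_+^2 .
\end{multline}
This equals $z\min\{a,b\}$ for $z\le|a-b|$, equals $ab-\frac14(a+b-z)^2$ for
$|a-b|\le z\le a+b$, and equals $ab$ for $z\ge a+b$. In particular $G\le ab$,
and
\begin{equation}\label{e:dG}
 \frac{\partial G}{\partial z}=\tfrac12\big(a+b-\max\{z,|a-b|\}\big)_+
 \in[0,\min\{a,b\}].
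\end{equation}

\begin{lemma}[{\cite[Corollary 2]{LP}}]\label{l:G}
Any finite sets $X,Y,Z\subseteq\Z$ satisfy
$T(X,Y,Z)\le G(|X|,|Y|,|Z|)+\frac14$.
\end{lemma}

Let $X$ and $Y$ be finite sets of \emph{even} integers, of sizes $x$ and $y$.
For $i\in\{0,1\}$, let $x_i$ and $y_i$ count their elements congruent to $2i$
modulo $4$. We use the following notation throughout:
\begin{gather*}
 s:=x+y,\quad d:=y-x,\quad s_1:=x_0+y_1,\quad s_2:=y_0+x_1,\quad
 \sigma:=s_1-s_2,\\
 \alpha:=x_0-y_1,\quad \beta:=y_0-x_1,\quad
 \gamma:=\tfrac12(\alpha+\beta),\quad \mu:=\tfrac12(|\alpha|+|\beta|),\\
 P:=x_0y_0+x_1y_1,\qquad \Delta(z):=G(x_0,y_1,z)+G(x_1,y_0,z),\\
 V(z):=\tfrac14(z-s_1)_+^2+\tfrac14(z-s_2)_+^2,\quad
 W(z):=\tfrac14(|\alpha|-z)_+^2+\tfrac14(|\beta|-z)_+^2 .
\end{gather*}
Note that $\alpha=\gamma-d/2$ and $\beta=\gamma+d/2$.

\begin{lemma}\label{l:split}
If $Z$ is a set of at most $z$ odd integers, then
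\begin{equation}\label{e:counts}
 T(X,Y)\le P,\qquad
 T(X,Y,Z)\le\min\big\{\Delta(z)+\tfrac12,\ z(\tfrac12s-\mu)\big\}.
\end{equation}
Furthermore, for all $z\ge0$,
\begin{align}
 P&=\tfrac12xy+\tfrac12\gamma^2-\tfrac18\sigma^2,\label{e:P}\\
 P+\Delta(z)&=\tfrac18s^2+\tfrac12z(s-z)-\tfrac14d^2-\tfrac18\sigma^2
   +V(z)+W(z)\label{e:id}\\
 &\le\tfrac18s^2+\tfrac12z(s-z)+\tfrac12(z-\tfrac12s)_+^2+\tfrac12(\mu-z)_+^2 .
 \label{e:ineq}
\end{align}
If $z\le s/2$, then $V(z)\le\sigma^2/16$.
\end{lemma}

\begin{proof}
Two even integers have an even midpoint exactly when they are congruent
modulo $4$. This gives $T(X,Y)\le P$ and, with Lemma~\ref{l:G},
$T(X,Y,Z)\le\Delta(z)+\frac12$. It also shows that an odd integer is the
midpoint of at most $\min\{x_0,y_1\}+\min\{x_1,y_0\}=s/2-\mu$ pairs.

Next, $P=\frac12(s_1s_2+\alpha\beta)$, where $s_1s_2=(s^2-\sigma^2)/4$ and
$\alpha\beta=\gamma^2-d^2/4$. This is \eqref{e:P}. By \eqref{e:G},
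\[
 \Delta(z)=\tfrac12z(s-z)-\tfrac12\gamma^2-\tfrac18d^2+V(z)+W(z),
\]
and \eqref{e:id} follows. The inequality
$(a+b)_+^2+(a-b)_+^2\le2a_+^2+2b^2$ gives
$V(z)\le\frac12(z-\frac s2)_+^2+\frac18\sigma^2$ and
$W(z)\le\frac12(\mu-z)_+^2+\frac18d^2$, which proves \eqref{e:ineq}. Finally, if
$z\le s/2$, then at most one summand of $V(z)$ is non-zero, and it is at most
$\frac14(\sigma/2)^2$.
\end{proof}

Now let $|A|=m$, $|B|=n$, and $|A\cup B|\ge2$. Let $X$ and $Y$ be the sets of
even elements of $A$ and $B$, and let $Z$ be the set of odd elements of
$A\cup B$. Put $h_1:=m-x$, $h_2:=n-y$, and $h:=h_1+h_2$. After an affine change
of variable we may assume that $1\le h\le s$. Since $a+b=2c$ forces
$a\equiv b\pmod2$,
\begin{equation}\label{e:dec}
 T(A,B)\le T(X,Y)+T(X,Y,Z)+h_1h_2 .
\end{equation}
Write
\begin{gather*}
 N:=m+n,\quad D:=n-m,\quad\delta:=h_2-h_1,\quad
 u:=h-\tfrac15N,\quad v:=\delta-\tfrac12D,\\
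 q(m,n):=\tfrac3{20}N^2-\tfrac18D^2=\tfrac1{40}(m^2+22mn+n^2).
\end{gather*}
As $N=s+h$ and $D=d+\delta$, we have
\begin{equation}\label{e:square}
 \tfrac18s^2+\tfrac12h(s-h)+\tfrac14h^2=\tfrac3{20}N^2-\tfrac58u^2
\end{equation}
and $\frac14(d^2+\delta^2)=\frac18D^2+\frac12v^2$. Therefore \eqref{e:id} yields
\begin{equation}\label{e:main}
 P+\Delta(h)+h_1h_2=q(m,n)-\tfrac58u^2-\tfrac12v^2-\tfrac18\sigma^2+V(h)+W(h).
\end{equation}
This identity holds for all non-negative real values of
$x_0,x_1,y_0,y_1,h_1,h_2$.

\section{Proofs of Theorems \ref{t:exact} and \ref{t:anti}}\label{s:exact}

\begin{proof}[Proof of Theorem \ref{t:exact}]
In view of Example~\ref{x:exact}, it suffices to show that
$T(A,B)\le\frac3{20}N^2+\frac12$. We use induction on $N$. The case
$|A\cup B|\le1$ is clear. Otherwise we use \eqref{e:dec}, with
$h_1h_2\le h^2/4$.

If $\mu\ge N/5$, then $s/2-\mu\le\frac3{10}N-\frac12h$. By \eqref{e:counts} and
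the induction hypothesis,
\begin{align*}
 T(A,B)&\le\tfrac3{20}(N-h)^2+\tfrac12+h\big(\tfrac3{10}N-\tfrac12h\big)
   +\tfrac14h^2\\
 &=\tfrac3{20}N^2+\tfrac12-\tfrac1{10}h^2 .
\end{align*}
If $\mu<N/5$, then $\mu-h\le-u$. Also $h-s/2\le u$, because $h\le N/2$. So the
last two terms of \eqref{e:ineq}, with $z=h$, add up to at most $u^2/2$. By
\eqref{e:square},
\[
 T(A,B)\le P+\Delta(h)+\tfrac12+\tfrac14h^2
 \le\tfrac3{20}N^2+\tfrac12-\tfrac18u^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:anti}]
Let $B=-A$ and $N=2n$. Then $T(A,B)$ is twice the number of triples in
question. We prove by induction on $n$, starting from $n=0$, that
\begin{equation}\label{e:anti}
 T(A,-A)\le\tfrac3{20}N^2-\tfrac3{10}N+\tfrac9{10}.
\end{equation}
The number of triples is then at most $\frac3{10}n(n-1)+\frac9{20}$, and the
theorem follows from Example~\ref{x:anti}. We may assume that $A\subseteq\Z$
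contains an odd element. Observe that none of the $n$ pairs $(a,-a)$ has its
midpoint in $A\cup B$.

Suppose first that most elements of $A$ are even. Then \eqref{e:dec} applies,
with $X$ antisymmetric and $Y=-X$, and $h_1h_2$ can be replaced with
$h^2/4-h/2$. If $\mu\ge N/5$, we repeat the first computation of the previous
proof with \eqref{e:anti} as the induction hypothesis, obtaining
\[
 T(A,B)\le\tfrac3{20}N^2-\tfrac3{10}s-\tfrac12h+\tfrac9{10}.
\]
If $\mu<N/5$, the second computation gives
$T(A,B)\le\frac3{20}N^2+\frac12-\frac12N$, since $P+h_1h_2$ counts all pairs
$(a,-a)$. Both estimates imply \eqref{e:anti}.

Suppose now that at least half of the elements of $A$ are odd. Translate $A$
and $B$ by $1$, and define $X,Y,Z,h$ for the translates; thus $0\le h\le s$.
Now $Y=2-X$, whence $x_0=y_1$, $x_1=y_0$, and $\mu=0$. The odd number $1$ is not
in $Z$, and is the midpoint of $s/2$ pairs of even elements and $h/2$ pairs of
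odd elements. Applying Lemma~\ref{l:split} to $Z\cup\{1\}$, and then using
\eqref{e:square}, we get
\begin{align*}
 T(A,B)&\le P+\Delta(h+1)+\tfrac12+\tfrac14h^2-\tfrac12N\\
 &\le\tfrac3{20}N^2-\tfrac3{10}N-\tfrac58u^2-\tfrac32u
   +\tfrac12(h+1-\tfrac12s)_+^2 .
\end{align*}
Put $w:=\frac56u+1$. Since $u\le\frac3{10}N$, we have $h+1-s/2\le w$. Moreover,
$-\frac58u^2-\frac32u=\frac9{10}-\frac9{10}w^2$. This proves \eqref{e:anti}.
\end{proof}

\section{Proof of Theorem \ref{t:two}}\label{s:two}

For real $m,n\ge0$, define
\[
 \tau:=\tfrac34|D|-\tfrac15N,\qquad f(m,n):=q(m,n)+\tfrac{10}{39}\tau_+^2 .
\]
The function $f$ is symmetric and continuously differentiable. For $m\le n$ we
have $\tau=(11n-19m)/20$, so $f$ is the quadratic part of the bound in the
theorem.

\subsection{The upper bound}
We prove that $T(A,B)\le f(m,n)+N/2$ by induction on $N$. The case
$|A\cup B|\le1$ is clear. Otherwise we use the notation of
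Section~\ref{s:prep}, and also put
\[
 e:=x_0+y_0,\qquad k:=x_1+y_1,\qquad \Lambda:=\tfrac12y-\tfrac54k .
\]
Translating by $2$ if necessary, we assume that $k\le e$. Note that
$\alpha=x-k$, $\beta=y-k$, and $\gamma=s/2-k\ge0$.

We first improve the estimate $T(X,Y)\le P$ when $k$ is not too small.

\begin{claim}\label{c:inner}
If $0\le d\le\frac{28}{45}s$ and $k\ge\max\{\frac15s,\frac27y\}$, then
\[
 T(X,Y)\le P+\tfrac18\sigma^2-\tfrac18(s-3k)_+^2+\tfrac35\Lambda_+^2+\tfrac12s .
\]
\end{claim}

\begin{proof}
If $|\sigma|\ge s-3k$, this follows from $T(X,Y)\le P$. Assume therefore that
$|\sigma|<s-3k=e-2k$. Let $\eps:=|y_0-x_0|/2=|d-\sigma|/4$. Then
\begin{equation}\label{e:range}
 2k<e\le4k,\qquad d\le\tfrac{14}{15}e,\qquad
 \eps\le\tfrac14(d+|\sigma|)\le\tfrac14(2y-3k)\le k .
\end{equation}
Let $X'$ and $Y'$ consist of the halves of the multiples of $4$ in $X$ and $Y$,
and let $Z'$ consist of the halves of the other elements of $X\cup Y$. We apply
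Lemma~\ref{l:split} to these sets with $z=k$, marking the corresponding
quantities with primes. Thus $s'=e$, $|d'|=2\eps$, and $V'(k)\le\sigma'^2/16$.
Also $W'(k)=\omega(|\gamma'|)$, where $|\gamma'|\le e/2\le2k$ and
\[
 \omega(g):=\tfrac14(g+\eps-k)_+^2+\tfrac14(|g-\eps|-k)_+^2 .
\]
We have $T(X,Y)\le x_1y_1+T(X',Y')+T(X',Y',Z')$. By \eqref{e:counts} and
\eqref{e:id}, it follows that
\begin{equation}\label{e:level2}
 T(X,Y)\le P-\tfrac18(e-2k)^2+\omega(|\gamma'|)-\tfrac1{16}\sigma'^2
   -\big(P'-T(X',Y')\big)+\tfrac12 .
\end{equation}

Put $\Gamma:=\max\{\frac14e,\frac{15}{14}\eps\}$. Then $\Gamma\le e\le4\Gamma$
and $\frac32\eps\le\frac75\Gamma$, so that
\[
 f(x_0,y_0)-\tfrac12x_0y_0
 \le\tfrac1{40}e^2+\tfrac{10}{39}\big(\tfrac75\Gamma-\tfrac15e\big)^2
 \le\tfrac12\Gamma^2 .
\]
(By convexity, it suffices to check the last inequality for $e=\Gamma$ and
$e=4\Gamma$.) The induction hypothesis and \eqref{e:P} now give
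\begin{equation}\label{e:gap}
 P'-T(X',Y')\ge\tfrac12(\gamma'^2-\Gamma^2)-\tfrac18\sigma'^2-\tfrac12e .
\end{equation}
The left-hand side is non-negative, so it is also at least half of the
right-hand side.

By \eqref{e:range} we have $\eps\le k$ and $0\le\Gamma-\eps\le k$. Hence
$\omega(g)\le\omega(\Gamma)=\frac14(\Gamma+\eps-k)_+^2$ for $0\le g\le\Gamma$.
On $[\eps,2k]$ the function $\omega(g)-g^2/4$ is non-increasing, its derivative
being $\frac12\max\{-g,\eps-k,g-2k\}$. In \eqref{e:level2} we use
$P'\ge T(X',Y')$ if $|\gamma'|\le\Gamma$, and half of \eqref{e:gap} otherwise.
In both cases
\[
 T(X,Y)\le P-\tfrac18(s-3k)^2+\tfrac14(\Gamma+\eps-k)_+^2+\tfrac14e+\tfrac12 .
\]
Here $\frac14e+\frac12\le\frac12s$. Finally, \eqref{e:range} gives
\[
 \Gamma+\eps-k\le\tfrac14(e+d)-k+\tfrac{29}{56}|\sigma|
 =\Lambda+\tfrac{29}{56}|\sigma| .
\]
Since $\frac53+8\big(\frac{29}{56}\big)^2<4$, the Cauchy--Schwarz inequality
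shows that $\frac14(\Gamma+\eps-k)_+^2\le\frac35\Lambda_+^2+\frac18\sigma^2$.
\end{proof}

We now keep $X$ and $Y$ fixed, and let $(h_1,h_2)$ range over the real triangle
$h_1,h_2\ge0$, $h_1+h_2\le s$. Put
\[
 \Psi(h_1,h_2):=h_1h_2+\Delta(h_1+h_2)-f(x+h_1,y+h_2).
\]
By \eqref{e:counts} and \eqref{e:dec}, it suffices to prove that
\begin{equation}\label{e:goal}
 T(X,Y)+\Psi\le\tfrac12s
\end{equation}
at a point where $\Psi$ is largest. From now on $(h_1,h_2)$ is such a point.
The symbols $m=x+h_1$, $n=y+h_2$, $h,N,D,\delta,u,v,\tau$ refer to this point.
By symmetry we assume that $m\le n$.

If $h=0$, then \eqref{e:goal} is the induction hypothesis. If
$\frac25s\le h\le s$, then $P+\Delta(h)\le xy$ and
\[
 xy+h_1h_2\le\tfrac14(s^2+h^2)-\tfrac18D^2
 \le\tfrac{29}{196}N^2-\tfrac18D^2\le f(m,n),
\]
so \eqref{e:goal} holds again. We therefore assume that $0<h<\frac25s$.

Let $\theta:=\tau_+/39$, and put
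\[
 \rho:=\frac{\partial f}{\partial n}=\tfrac3{10}N-\tfrac14D+11\theta,\qquad
 \kappa:=\frac{\partial f}{\partial m}-\rho=\tfrac12D-30\theta .
\]
If $\tau\ge0$, then $\rho=(11m+8n)/39$. In all cases $\rho\ge N/5$ and
$0\le\kappa\le D/2$. Moreover,
\begin{equation}\label{e:sign}
 \kappa-(m-\rho)=\tau-19\theta\quad\text{has the sign of }\tau .
\end{equation}
Let $r$ be the derivative of $\Delta$ at $h$; by \eqref{e:dG},
$r\le\min\{x,k\}$. At the maximum we have $r+h_2\le\rho+\kappa$, with equality
if $h_1>0$, and $r+h_1\le\rho$, with equality if $h_2>0$. As $\kappa\ge0$, these
conditions exclude $h_2=0$, and give
\begin{equation}\label{e:KKT}
 r=\rho-h_1,\qquad \delta=\min\{h,\kappa\}.
\end{equation}

We record some consequences. First, $d=D-\delta\ge0$, whence
$\beta\ge|\alpha|$. Second, $r\le x$ gives $\rho\le m$, and so $n\le\frac72m$.
Third, $d\le\frac{28}{45}s$. Indeed, if $h_1=0$, then $y\le\frac72x$ and
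$d\le\frac59s$; if $h_1>0$, then
$d=\frac12D+30\theta\le\frac49N\le\frac{28}{45}s$. Finally, $\rho\ge\frac27n$
for $\tau\ge0$, while $N/5\ge\frac27n$ for $\tau\le0$. Thus
\begin{equation}\label{e:applies}
 \text{Claim \ref{c:inner} applies if $k\ge\rho$, or if $\tau\le0$ and
 $k\ge N/5$.}
\end{equation}
We distinguish three cases.

\medskip
\paragraph{Case I: $h>\min\{s_1,s_2\}$}
Put $b:=s-2h>0$ and $\xi:=h-\min\{s_1,s_2\}$. Then $|\sigma|=b+2\xi$ and
$V(h)=\xi^2/4$. Since $|\alpha|\le s_1$ and $|\beta|\le s_2$, only the summand
of $W(h)$ corresponding to the larger of $s_1,s_2$ can be non-zero. Write it as
$w^2/4$ with $w\ge0$. By \eqref{e:dG}, $2r=b+\xi-w$. By \eqref{e:KKT},
$r\ge N/5-h/2\ge b/6$. Hence
\[
 V(h)+W(h)\le\tfrac14\xi^2+\tfrac14\big(\tfrac23b+\xi\big)^2
 \le\tfrac18(b+2\xi)^2=\tfrac18\sigma^2 ,
\]
and \eqref{e:goal} follows from \eqref{e:main}.

\medskip
\paragraph{Case II: $|\alpha|\le h\le\min\{s_1,s_2\}$}
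Here $V(h)=0$. If $\beta\le h$, then also $W(h)=0$, and \eqref{e:main} gives the
result. Assume that $w:=\beta-h>0$. By \eqref{e:dG}, $2r=x+k-h$, so
\eqref{e:KKT} yields
\[
 k=2\rho-m+h_2 .
\]
The inequality $x-k\le h$ now reads $h\ge m-\rho$.

If $\tau\ge0$, then \eqref{e:sign} and \eqref{e:KKT} give
$h_2\ge\delta\ge m-\rho$. Hence $k\ge\rho$, and
\[
 \Lambda\le\tfrac12D-\tfrac34\rho=\tfrac1{52}(18n-37m)\le\tfrac9{26}(n-2m).
\]
If $\tau<0$, then they give $\delta=D/2$ and
$h_2=(h+\delta)/2\ge N/10+D/8$. As $2\rho-m=N/10$, we get $k\ge N/5$ and
$\Lambda\le D/32-N/20<0$. In both cases Claim~\ref{c:inner} applies, and
\begin{equation}\label{e:Lambda}
 \tfrac35\Lambda_+^2\le\tfrac1{12}(n-2m)_+^2 .
\end{equation}

Let $\eta:=(s-3k)_+$. By the claim and \eqref{e:main},
\[
 T(X,Y)+\Psi-\tfrac12s\le\tfrac14w^2+\tfrac35\Lambda_+^2-Q,
\]
where $Q:=\frac58u^2+\frac12v^2+\frac{10}{39}\tau_+^2+\frac18\eta^2$. Consider
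the linear forms
\[
 L_1:=-\tfrac72u-\tfrac32v+\tau_++\eta,\qquad
 L_2:=\tfrac32u-\tfrac32v+\tau_+
\]
in the variables $u,v,\tau_+,\eta$. The identities
\[
 3w=-\tfrac72u-\tfrac32v+\tau+(s-3k),\qquad
 n-2m+3h_1=\tfrac32u-\tfrac32v+\tau
\]
show that $L_1\ge3w$ and $L_2\ge n-2m$. The inner product dual to $Q$ has
weights $\frac85,2,\frac{39}{10},8$. With respect to it, $L_1$ and $L_2$ are
orthogonal and have squared norms $36$ and $12$. By Bessel's inequality,
\[
 Q\ge\tfrac1{36}L_1^2+\tfrac1{12}L_2^2\ge\tfrac14w^2+\tfrac1{12}(n-2m)_+^2 .
\]
Together with \eqref{e:Lambda}, this proves \eqref{e:goal}.

\medskip
\paragraph{Case III: $|\alpha|>h$}
Now $\beta>h$ too, so $\Delta(z)=rz$ for $z$ near $h$. For small $|\zeta|$, the
function $\Psi(h_1+\zeta,h_2+\zeta)$ differs by a linear function of $\zeta$
from the strictly convex function
$\frac25\zeta^2-\frac{10}{39}(\tau-\frac25\zeta)_+^2$. As we are at a maximum
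and $h_2>0$, this forces $h_1=0$. By \eqref{e:KKT},
\[
 x=m,\qquad y=n-h,\qquad h\le\kappa,\qquad k\ge r=\rho,\qquad
 \Psi=\rho h-f(m,n).
\]
Also $s/5\le\rho\le s/3$, because
$s-3\rho\ge N-\kappa-3\rho=\frac1{10}N+\frac14D-3\theta\ge0$.

By \eqref{e:applies} and \eqref{e:P},
\[
 T(X,Y)-\tfrac12s\le\tfrac12xy+\tfrac12\big(\tfrac12s-k\big)^2
 -\tfrac18(s-3k)_+^2+\tfrac35\big(\tfrac12y-\tfrac54k\big)_+^2 .
\]
The right-hand side is non-increasing in $k$ on $[s/5,s/2]$, so we may replace
$k$ with $\rho$. Its first three terms then add up to
$q(m,n-h)-\frac58(\rho-s/5)^2$. Put $\nu:=\rho-N/5$. Since $\tau\le39\theta$,
\begin{gather*}
 \tfrac12n-\tfrac54\rho=\tfrac34\nu+\tau-22\theta\le\tfrac34\nu+17\theta,\\
 \kappa=4\nu+2\tau-74\theta\le4\nu+4\theta .
\end{gather*}
Using also $q(m,n-h)=q(m,n)-(\rho-11\theta)h+h^2/40$, we obtain
\[
 T(X,Y)+\Psi-\tfrac12s\le
 \tfrac35\big(\tfrac34\nu+17\theta-\tfrac12h\big)^2
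 -390\theta^2-\tfrac58\nu^2-\big(\tfrac14\nu-11\theta\big)h .
\]
The right-hand side is convex in $h$, and $0\le h\le4\nu+4\theta$. Its values at
the endpoints of this interval are
\[
 -216.6\,\theta^2+15.3\,\theta\nu-0.2875\,\nu^2\quad\text{and}\quad
 -211\,\theta^2+20.5\,\theta\nu-0.6875\,\nu^2 .
\]
Both forms are negative definite. This proves \eqref{e:goal}, and with it the
upper bound.

\subsection{The construction}
Consider the following values of the parameters, where $w:=\beta-h$.
\[
\begin{array}{c|ccc|ccccc}
 m,n&x_0,y_0&x_1,y_1&h_1,h_2&u&v&w&e-2k&\tau\\ \hline
 15,15&8,8&4,4&3,3&0&0&-2&0&-6\\
 11,19&7,9&3,5&1,5&0&0&0&0&0\\
 13,26&10,14&3,7&0,5&-2.8&-1.5&6&4&1.95\\
 4,14&4,8&0,4&0,2&-1.6&-3&6&4&3.9
\end{array}
\]
Given $m\le n\le\frac72m$, take the non-negative linear combination of two
consecutive rows which has the prescribed $m$ and $n$. Like each of the rows,
it satisfies
\[
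 \sigma=0,\qquad \beta\ge0,\qquad |\alpha|\le h\le k\le e/2,\qquad
 0\le y_0-x_0\le k .
\]

Let $I(c,\ell)$ denote the interval with center $c$ and length $\ell$. We put
into $A$ the multiples of $4$ in $I(-k,4x_0)$, and the integers congruent to $2$
modulo $4$ in $I(-2y_1,4x_1)$. We put into $B$ the multiples of $4$ in
$I(k,4y_0)$, and the integers congruent to $2$ modulo $4$ in $I(2x_1,4y_1)$.
The odd integers of $I((x_1-y_1)/2,2h)$ are shared between $A$ and $B$ in the
proportion $h_1:h_2$. The resulting sizes are $m+O(1)$ and $n+O(1)$, and
correcting them changes $T(A,B)$ by $O(n)$.

The set $A\cup B$ contains all multiples of $4$ in $[-e,e]$, and all even
integers in $[-2k,2k]$; its odd elements lie in the latter interval. For
intervals, a direct count shows that Lemma~\ref{l:G} is sharp up to $O(n)$ when
the sumset and the set of doubled midpoints are concentric. Up to errors
$O(n)$, the contributions to $T(A,B)$ are therefore as follows.
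\begin{itemize}
\item Pairs of odd elements give $h_1h_2$, and pairs of elements congruent to
 $2$ modulo $4$ give $x_1y_1$: all their midpoints are present.
\item Pairs of multiples of $4$ have midpoints in $[-e,e]$, and give
 $\frac12x_0y_0+\frac12G(x_0,y_0,2k)=x_0y_0-\frac18(e-2k)^2$.
\item Pairs of even elements which are incongruent modulo $4$ give $\Delta(h)$,
 since both relevant sumsets are centered at $x_1-y_1$.
\end{itemize}
By \eqref{e:main},
\[
 F(m,n)\ge q(m,n)-\tfrac58u^2-\tfrac12v^2+\tfrac14w_+^2-\tfrac18(e-2k)^2-O(n).
\]
Substituting the values from the table, we find that the main term equals
$f(m,n)$ for combinations of the first and second, or of the second and third
rows. For the last two rows it equals $f(m,n)-\frac1{12}(n-2m)^2$. This
completes the proof of Theorem~\ref{t:two}, and also proves \eqref{e:third}.
\qed

\section{Proof of Theorem \ref{t:large}}\label{s:large}

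For the upper estimate on $mn-F(m,n)$, let $K:=\lfloor L-2\log_2L\rfloor$ and
$M:=\lfloor n/K\rfloor$. Take $A:=\{0,1,\dots,m-1\}$. Let $B$ consist of the
numbers $j/2^i$ with $1\le i\le K$, $j$ odd, and $0<j<2M$, together with
$n-KM<K$ arbitrary further numbers. The midpoint of $a\in A$ and $j/2^i$ is
$(j+2^ia)/2^{i+1}$. For $i<K$, it lies in $B$ for all but at most $2^{i-1}a$
values of $j$. Hence
\[
 mn-T(A,B)\le2^Km^2+mM+mK=(1+o(1))\,mn/L .
\]

For the lower estimate we count paths, in the spirit of the isoperimetric
inequality of Coulhon and Saloff-Coste \cite{CS}. Let $A,B\subseteq\Z$ have
sizes $m$ and $n$. For $a\in A$, let $\ell(a)$ be the number of $b\in B$ with
$(a+b)/2\notin B$. Since $T(A,B,A)\le m^2$,
\begin{equation}\label{e:loss}
 mn-T(A,B)\ge\sum_{a\in A}\ell(a)-m^2 .
\end{equation}
Write the values $\ell(a)$ as $\ell_1\le\dots\le\ell_m$. Fix $j\ge2$, and let
$A_j$ be a set of $j$ elements of $A$ with $\ell(a)\le\ell_j$. Choose distinct
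$a',a''\in A_j$ for which the $2$-adic valuation of $a'-a''$ is smallest. Put
$K:=\lceil L+2\log_2L\rceil$, and consider the sums
\[
 t=a_0+2a_1+\dots+2^Ka_K,\qquad a_0,\dots,a_{K-1}\in\{a',a''\},\quad a_K\in A_j .
\]
These $2^Kj$ sums are distinct: in the difference of two of them, the first
non-zero term has smaller valuation than all later terms.

Applying the injective maps $b\mapsto(a_i+b)/2$ for $i=0,\dots,K$ in turn sends
$b$ to $(b+t)/2^{K+1}$. Each step takes at most $\ell_j$ elements out of $B$.
Thus each $t$ has at least $n-(K+1)\ell_j$ representations as $2^{K+1}b'-b$
with $b,b'\in B$, and so $2^Kj\,(n-(K+1)\ell_j)\le n^2$. For
$j\ge\max\{2,m/L\}$ this gives
\[
 \ell_j\ge\frac n{K+1}\Big(1-\frac m{jL^2}\Big)\ge(1-o(1))\,\frac nL .
\]
There are at least $m-1-m/L=(1-o(1))(m-1)$ such indices $j$. As
$m^2=2^{-L}mn$, the result follows from \eqref{e:loss}. \qed

\section{Proof of Theorem \ref{t:prime}}\label{s:prime}

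We need two known results. The first is the structure theorem of Green and
Sisask \cite[Proposition 3.2]{GS}, in the form obtained in the proof of
\cite[Lemma 4.3]{GS}.

\begin{lemma}\label{l:GS}
For every $\eta>0$ there are $J$ and $K$ with the following property. If $p>3$
is prime, then any $C\subseteq\Z/p\Z$ has disjoint subsets $C_1,\dots,C_j$, with
$j\le J$ and $|C_i-C_i|\le K|C_i|$, such that all but at most $\eta|C|^2$
solutions of $a+b=2c$ in $C$ lie within a single $C_i$.
\end{lemma}

The second is the rectification principle of Bilu, Lev, and Ruzsa \cite{BLR};
see also \cite{GR} and \cite[Theorem 4.1]{GS}.

\begin{lemma}\label{l:rect}
For every $K$ there is $\eps_K>0$ such that if $S\subseteq\Z/p\Z$ satisfies
$|S-S|\le K|S|$ and $|S|\le\eps_Kp$, then an invertible affine map takes $S$
into $[-p/100,p/100]$.
\end{lemma}

Apply Lemma~\ref{l:GS} with $\eta=10^{-4}$. Fix $N_0$ large in terms of $J$,
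and then $\eps_0$ small in terms of $K$ and $N_0$. Reducing
Example~\ref{x:exact} modulo $p$ gives the lower bound. For the upper bound,
suppose that $T(A,B)>\frac3{20}N^2+\frac12$, where $N=|A|+|B|\le\eps_0p$ is as
small as possible for the given $p$. Let $C:=A\cup B$.

For integers in $(-p/4,p/4)$, the congruence $a+b\equiv2c\pmod p$ is an
equality. By Theorem~\ref{t:exact}, no invertible affine map takes $C$ into this
interval. Since $|C-C|\le N|C|$, Lemma~\ref{l:rect} shows that $N>N_0$.

Let $C_1,\dots,C_j$ be as in Lemma~\ref{l:GS}, and put
$N_i:=|A\cap C_i|+|B\cap C_i|$. We may assume that $N_1$ is the largest of these
numbers. By Lemma~\ref{l:rect}, Theorem~\ref{t:exact} applies within each
$C_i$, so
\[
 \tfrac3{20}N^2<T(A,B)\le\tfrac3{20}N_1N+\tfrac12J+10^{-4}N^2 .
\]
It follows that $|C\setminus C_1|\le N-N_1\le N/1000$. After an affine change of
variable, we may assume that $C_1\subseteq[-p/100,p/100]$.

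Let $g\in C$. By the minimality of $N$, deleting $g$ from one of the sets $A,B$
containing it destroys more than $\frac3{20}(2N-1)$ triples, all of which
involve $g$. Any two entries determine a triple. Hence at most $6N/1000$
triples have $g$ in one position and an element of $C\setminus C_1$ in another.
So there is a triple with $g$ in one position and elements of $C_1$ in the other
two, which implies $2g\in[-6p/100,6p/100]$. Multiplication by $2$ therefore
takes $C$ into $(-p/4,p/4)$, a contradiction. \qed

\end{document}
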